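\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hone}{\mathcal{H}^1}

\begin{document}

\title[Traces of anisotropic least gradient functions]{\bf A short proof that the traces of least gradient functions determine the anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G\'orny showed that two non-proportional, strictly convex $C^2$ norms give rise to different trace spaces of anisotropic least gradient functions on the disk. We give a short proof of this theorem. One Lipschitz function, defined by induction on a Cantor set, yields existence of a solution for the first norm, and an explicit correction of it yields nonexistence for the second. The proof uses no theory of least gradient functions. It works on every strictly convex planar domain of class $C^1$, and the norms need not be strictly convex.
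\end{abstract}

\maketitle

\section{Introduction}

Given a norm $\phi$ and a function $f \in L^1(\partial\Omega)$, the anisotropic least gradient problem reads
\begin{equation}\label{eq:problem}\tag{aLGP}
\min \bigg\{ \int_\Omega |Du|_\phi : \, u \in BV(\Omega), \ Tu = f \bigg\},
\end{equation}
where $T$ is the trace operator. The Euclidean case goes back to Sternberg, Williams and Ziemer \cite{SWZ}, who solved it for continuous data on a class of domains that includes the strictly convex ones. Existence was later obtained for anisotropic integrands in \cite{JMN}, and for data which are continuous almost everywhere in \cite{GorEx}. Some condition on $f$ is needed even on the disk: Spradlin and Tamasan \cite{ST} found a Cantor set of positive length whose characteristic function is not the trace of any least gradient function. Further examples of this kind are given in \cite{DosS,GorPl,Kli}.

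The data for which \eqref{eq:problem} has a solution form the \emph{trace space} of $\phi$. G\'orny \cite[Theorem 1.1]{Gor} proved that on the disk this set determines a strictly convex $C^2$ norm up to a constant factor. Our aim is to give a simpler proof of his theorem. The argument gives the following slightly more general statement at no extra cost. As usual, a norm is of class $C^2$ if it is $C^2$ away from the origin.

\begin{theorem}\label{thm:main}
Let $\Omega \subset \R^2$ be a bounded, strictly convex domain with $C^1$ boundary, for instance the unit disk. Let $\phi_1$ and $\phi_2$ be norms of class $C^2$ which are not proportional. Then there is a compact set $F \subset \partial\Omega$ such that problem \eqref{eq:problem} with $f = \chi_F$ has a solution for $\phi_1$ and has no solution for $\phi_2$.
\end{theorem}

We take the set $F$ and the solution for $\phi_1$ from \cite{Gor}: the gaps of $F$ are chosen so that, in each quadrilateral created by the construction, the two pairs of opposite sides have the same total $\phi_1$-length. What differs is the verification. In \cite{Gor}, one solves the problem at each finite stage of the construction, using an existence theorem and the minimality of superlevel sets. One then bounds the length of $F$ by trigonometric estimates, passes to the limit by Miranda's stability theorem, identifies the trace pointwise, and compares the two norms on each quadrilateral by Taylor expansions.

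We need none of these steps. The balance condition on the quadrilaterals allows us to write down a $1$-Lipschitz potential, and this gives both existence for $\phi_1$ and positivity of the length of $F$ in one line. We then pick an arc along which $\phi_2 - c\phi_1$ is positive and strictly concave, for a suitable $c>0$, and add the primitive of this difference to the potential. By Jensen's inequality, the result is \emph{strictly} $1$-Lipschitz for $\phi_2$, and this rules out a solution.

Two further ideas come from earlier work. Divergence-free fields as certificates of minimality are standard in this subject, see \cite{MRS}. In the plane they are rotated gradients of Kantorovich potentials \cite[Theorem 3.1]{GorOT}, which is the dual side of the link with optimal transport found in \cite{GRS,DS}. Also, as in \cite{ST}, we prove nonexistence by showing that the weighted length of $F$ bounds the infimum from above but is not attained. No result of these papers is used in the proof.

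Section \ref{sec:preliminaries} lists the textbook facts on which we rely. Section \ref{sec:idea} contains the lower bound given by a potential, Section \ref{sec:notation} defines the Cantor set and the competitors, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $\Omega$ is as in Theorem \ref{thm:main}. Let $\tau$ be the counterclockwise unit tangent to $\partial\Omega$, let $\partial_\tau$ be the derivative along $\partial\Omega$ with respect to arc length, and let $R$ be the rotation by $-\frac{\pi}{2}$. Then $\nu = R\tau$ is the outer normal, and $\tau : \partial\Omega \to \mathbb{S}^1$ is a continuous bijection. Integrals over subsets of $\partial\Omega$ are taken with respect to $\Hone$.

For a norm $\phi$ and $v \in BV(\Omega)$, we denote by $|Dv|_\phi$ the measure $\phi\big(\frac{dDv}{d|Dv|}\big) |Dv|$. Its total mass is the $\phi$-total variation of $v$, see \cite{AB}. Since $\phi$ acts on normal vectors, lengths are measured by the rotated norm
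$$ \|\xi\|_\phi := \phi(R\xi). $$

We use two classical results. The first is the trace theorem \cite[Section 5.3]{EG}: the operator $T : BV(\Omega) \to L^1(\partial\Omega)$ is linear and bounded for the norm of $BV(\Omega)$, and
\begin{equation}\label{eq:green}
\int_{\partial\Omega} Tv \; \mathbf{z} \cdot \nu = \int_\Omega \mathbf{z} \cdot dDv + \int_\Omega v \, \mathrm{div}\, \mathbf{z} \, dx
\end{equation}
for all $v \in BV(\Omega)$ and $\mathbf{z} \in C^1(\R^2;\R^2)$. The second is McShane's extension theorem \cite{McS}: a real function $w$ which is $1$-Lipschitz for a norm $\|\cdot\|$ on a nonempty set $S \subset \R^2$ has a $1$-Lipschitz extension to $\R^2$, namely $x \mapsto \inf_{y \in S} (w(y) + \|x-y\|)$.

For distinct $a,b \in \partial\Omega$, let $\Gamma(a,b)$ be the closed arc running counterclockwise from $a$ to $b$; thus $\int_{\Gamma(a,b)} \tau = b-a$. If $\Gamma$ is this arc, with or without its endpoints, we write $\ell_\phi(\Gamma) = \|b-a\|_\phi$, and we let $\Delta_\Gamma$ be the part of $\Omega$ between $\Gamma$ and the chord $\overline{ab}$. The chord lies in $\Omega$ except for its endpoints, so
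\begin{equation}\label{eq:cap}
T\chi_{\Delta_\Gamma} = \chi_\Gamma, \qquad \int_\Omega |D\chi_{\Delta_\Gamma}|_\phi = \ell_\phi(\Gamma) \leq \int_\Gamma \|\tau\|_\phi.
\end{equation}

\section{Construction}

\subsection{Basic idea}\label{sec:idea}

Every $1$-Lipschitz function bounds the energy from below in terms of the trace alone. If the function is constant on an open set, then the energy in that set is not needed for the bound. The first observation will give existence, and the second nonexistence.

\begin{lemma}\label{lem:bound}
Let $\phi$ be a norm. Suppose that $w : \R^2 \to \R$ is $1$-Lipschitz for $\|\cdot\|_\phi$ and constant on an open set $B$, which may be empty. Then, for all $v \in BV(\Omega)$,
$$ \int_{\partial\Omega} Tv \; \partial_\tau w \leq \int_{\Omega \setminus B} |Dv|_\phi. $$
\end{lemma}

\begin{proof}
Let $w_\varepsilon$ be the standard mollification of $w$, and set $\mathbf{z} = R\nabla w_\varepsilon$. Then $\mathrm{div}\, \mathbf{z} = 0$, $\mathbf{z} \cdot \nu = \partial_\tau w_\varepsilon$, and $\mathbf{z} \cdot R\xi = \nabla w_\varepsilon \cdot \xi \leq \phi(R\xi)$ for all $\xi \in \R^2$. Moreover, $\mathbf{z}$ vanishes on $B_\varepsilon = \{ x : \mathrm{dist}(x, \R^2 \setminus B) > \varepsilon \}$. Hence \eqref{eq:green} gives
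$$ \int_{\partial\Omega} Tv \; \partial_\tau w_\varepsilon \leq \int_{\Omega \setminus B_\varepsilon} |Dv|_\phi. $$
As $\varepsilon \to 0$, the sets $B_\varepsilon$ increase to $B$. The functions $w_\varepsilon$ are uniformly Lipschitz and converge uniformly to $w$, so $\partial_\tau w_\varepsilon \to \partial_\tau w$ weakly* in $L^\infty(\partial\Omega)$. The claim follows.
\end{proof}

\subsection{Notation}\label{sec:notation}

For now, $\phi_1$ and $\phi_2$ are arbitrary norms and $\Gamma_0 = \Gamma(a_0,b_0)$ is an arbitrary arc. We abbreviate $\|\cdot\|_{\phi_i}$ to $\|\cdot\|_i$ and $\ell_{\phi_i}$ to $\ell_i$.

We \emph{split} an arc $\Gamma(a,b)$ as follows. Let two points $p$ and $q$ start at $a$ and $b$, respectively, and move along the arc with unit speed until they meet. The quantity $\|p-a\|_1 - \|q-p\|_1 + \|b-q\|_1$ is negative at the start, and at the end it is at least $\|b-a\|_1$ by the triangle inequality. So we can stop the points at a moment when
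\begin{equation}\label{eq:balance}
\|p-a\|_1 - \|q-p\|_1 + \|b-q\|_1 = \|b-a\|_1.
\end{equation}
We replace $\Gamma(a,b)$ by $\Gamma(a,p)$ and $\Gamma(q,b)$, and call the removed open arc a \emph{gap}. If $p=q$, which cannot happen for a strictly convex $\phi_1$, no gap is created.

Let $\mathcal{A}_0 = \{\Gamma_0\}$, and obtain $\mathcal{A}_{n+1}$ by splitting every arc of $\mathcal{A}_n$. The arcs of $\mathcal{A}_n$ do not overlap and have length at most $2^{-n}\Hone(\Gamma_0)$. Denote their union by $F_n$, and set
$$ F = \bigcap_{n=0}^\infty F_n. $$
The letter $G$ always stands for a gap. Note that $F_n \setminus F$ is the disjoint union of the gaps contained in $F_n$. Our competitors are the functions
$$ u_n = \sum_{\Gamma \in \mathcal{A}_n} \chi_{\Delta_\Gamma} - \sum_{G \subset F_n} \chi_{\Delta_G}, \qquad n \geq 0. $$
The series converges absolutely in $BV(\Omega)$, because the norm of $\chi_{\Delta_G}$ is at most a constant times $\Hone(G)$. Therefore \eqref{eq:cap} gives, for $i = 1,2$,
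\begin{equation}\label{eq:competitors}
Tu_n = \chi_F, \qquad \int_\Omega |Du_n|_{\phi_i} \leq \sum_{\Gamma \in \mathcal{A}_n} \ell_i(\Gamma) + \sum_{G \subset F_n} \ell_i(G).
\end{equation}

\subsection{Main results}\label{sec:proof}

We first construct the potential.

\begin{proposition}\label{prop:potential}
There is a function $w : \R^2 \to \R$, which is $1$-Lipschitz for $\|\cdot\|_1$, such that
\begin{equation}\label{eq:increments}
\int_\Gamma \partial_\tau w = \ell_1(\Gamma) \quad \text{and} \quad \int_G \partial_\tau w = -\ell_1(G)
\end{equation}
for all $\Gamma \in \bigcup_n \mathcal{A}_n$ and all gaps $G$. Moreover, $\partial_\tau w = \|\tau\|_1$ a.e. on $F$.
\end{proposition}

\begin{proof}
In this proof $\|\cdot\| = \|\cdot\|_1$. Conditions \eqref{eq:increments} involve only the values of $w$ at the endpoints of the arcs. By McShane's theorem, it is enough to define $w$ there. We set $w(a_0) = 0$ and $w(b_0) = \|b_0 - a_0\|$, and then perform the splittings one at a time.

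Suppose that $w$ is $1$-Lipschitz on the finite set $S$ of endpoints created so far, and that the next arc $\Gamma(a,b)$ to be split satisfies $w(b) - w(a) = \|b-a\|$. Put
$$ w(p) = w(a) + \|p-a\|, \qquad w(q) = w(b) - \|b-q\|. $$
By \eqref{eq:balance}, we have $w(q) - w(p) = -\|q-p\|$. So the definition is consistent if $p=q$, and \eqref{eq:increments} holds for the two new arcs and the new gap. It remains to compare $p$ and $q$ with a point $x \in S$. On the one hand,
$$ w(x) - w(p) \leq \|x-a\| - \|p-a\| \leq \|x-p\|. $$
On the other hand, $x$ is not an interior point of $\Gamma(a,b)$, so the chords $\overline{xp}$ and $\overline{ab}$ have a common point. Applying the triangle inequality twice through that point, we get $\|b-x\| + \|p-a\| \leq \|p-x\| + \|b-a\|$. Hence
\begin{align*}
w(p) - w(x) &= w(b) - w(x) - \|b-a\| + \|p-a\| \\
&\leq \|b-x\| - \|b-a\| + \|p-a\| \leq \|p-x\|.
\end{align*}
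The same argument with $(-w,b,a,q)$ in place of $(w,a,b,p)$ shows that $|w(q) - w(x)| \leq \|q-x\|$. This completes the induction.

Finally, let $x \in F$ be a point where $\partial_\tau w$ exists. Choose arcs $\Gamma(a_n,b_n) \in \mathcal{A}_n$ containing $x$, and let $h_n \to 0$ be their lengths. Then
\[ \partial_\tau w(x) = \lim_{n \to \infty} \frac{w(b_n) - w(a_n)}{h_n} = \lim_{n \to \infty} \Big\| \frac{b_n - a_n}{h_n} \Big\| = \|\tau(x)\|. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:existence}
The function $u_0$ solves \eqref{eq:problem} for $\phi_1$ with $f = \chi_F$, and $\Hone(F) > 0$.
\end{proposition}

\begin{proof}
If $v \in BV(\Omega)$ has trace $\chi_F$, then \eqref{eq:competitors}, \eqref{eq:increments} and Lemma \ref{lem:bound} give
$$ \int_\Omega |Du_0|_{\phi_1} \leq \ell_1(\Gamma_0) + \sum_G \ell_1(G) = \int_F \partial_\tau w \leq \int_\Omega |Dv|_{\phi_1}. $$
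So $u_0$ is a solution. The equality shows that $\int_F \partial_\tau w > 0$, whence $\Hone(F) > 0$.
\end{proof}

Next, we show that a potential with a strict Lipschitz inequality has the opposite effect.

\begin{proposition}\label{prop:nonexistence}
Suppose that $W : \Gamma_0 \to \R$ satisfies $\partial_\tau W = \|\tau\|_2$ a.e. on $F$, and
$$ |W(x) - W(y)| < \|x-y\|_2 \quad \text{for all distinct } x,y \in \Gamma_0. $$
Then \eqref{eq:problem} has no solution for $\phi_2$ with $f = \chi_F$.
\end{proposition}

\begin{proof}
Assume that $v$ is a solution. By \eqref{eq:competitors} and \eqref{eq:cap}, its energy is at most $\int_{F_n} \|\tau\|_2 + \int_{F_n \setminus F} \|\tau\|_2$ for every $n$. Letting $n \to \infty$, we obtain
\begin{equation}\label{eq:upper}
\int_\Omega |Dv|_{\phi_2} \leq \int_F \|\tau\|_2.
\end{equation}
Fix $x_0 \in \Omega$. For all $x,y \in \Gamma_0$, equal or not, we have
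$$ W(x) - \|x-x_0\|_2 < W(y) + \|y-x_0\|_2. $$
By compactness, there is a number $t$ strictly between the maximum of the left-hand side and the minimum of the right-hand side. So, for some $\delta > 0$,
$$ |W(x) - t| \leq \|x-x_0\|_2 - \delta \quad \text{for all } x \in \Gamma_0. $$
Set $W = t$ on $B = \{ y : \|y-x_0\|_2 < \delta \}$. Then $W$ is $1$-Lipschitz for $\|\cdot\|_2$ on $\Gamma_0 \cup B$, and we extend it to $\R^2$ by McShane's theorem. Lemma \ref{lem:bound} yields
$$ \int_F \|\tau\|_2 = \int_{\partial\Omega} Tv \; \partial_\tau W \leq \int_{\Omega \setminus B} |Dv|_{\phi_2}. $$
Comparing this with \eqref{eq:upper}, we see that $Dv$ vanishes near $x_0$. Since $x_0$ was arbitrary, $v$ is constant. But its trace $\chi_F$ is not constant, as $0 < \Hone(F) < \Hone(\partial\Omega)$. This is a contradiction.
\end{proof}

It remains to choose the initial arc.

\begin{lemma}\label{lem:arc}
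Let $\phi_1$ and $\phi_2$ be non-proportional norms of class $C^2$. Then there are $c > 0$ and an arc $\Gamma_0$ such that the function $\eta = \|\cdot\|_2 - c\|\cdot\|_1$ satisfies
\begin{equation}\label{eq:jensen}
0 < \int_{\Gamma(x,y)} \eta(\tau) < \eta(y-x) \quad \text{for every arc } \Gamma(x,y) \subset \Gamma_0.
\end{equation}
\end{lemma}

\begin{proof}
The ratio of the two norms is not constant, so we can choose $c > 0$ and vectors $e,e'$ with $\eta(e) > 0 > \eta(e')$. These vectors are linearly independent, so $g(r) = \eta(e+re')$ is a $C^2$ function on $\R$. We have $g(0) > 0$, and $g(r)/|r| \to \eta(e') < 0$ as $|r| \to \infty$. Thus the component of $\{g > 0\}$ containing $0$ is a bounded interval, at whose ends $g$ vanishes. The function $g$ cannot be convex there, so there is an open interval $J$ on which $g > 0$ and $g'' < 0$.

Choose an arc $\Gamma_0$ along which $\tau$ stays in the open cone spanned by $e + Je'$. On $\Gamma_0$ we can write $\tau = \lambda(e+re')$, with continuous functions $\lambda > 0$ and $r \in J$. The function $r$ is injective, because $\tau$ is. For $\Gamma = \Gamma(x,y) \subset \Gamma_0$, set $\Lambda = \int_\Gamma \lambda$ and $\bar{r} = \Lambda^{-1} \int_\Gamma r\lambda$, so that $y-x = \int_\Gamma \tau = \Lambda(e+\bar{r}e')$. By the strict form of Jensen's inequality,
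\[ 0 < \int_\Gamma \eta(\tau) = \int_\Gamma g(r)\lambda < \Lambda g(\bar{r}) = \eta(y-x). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c$, $\eta$ and $\Gamma_0 = \Gamma(a_0,b_0)$ from Lemma \ref{lem:arc}. Replacing $\phi_1$ by $c\phi_1$ does not change the solutions of \eqref{eq:problem}, so we may assume that $c=1$. Construct $F$ from $\Gamma_0$ and $\phi_1$ as in Section \ref{sec:notation}. By Proposition \ref{prop:existence}, the problem with $f = \chi_F$ has a solution for $\phi_1$.

Let $w$ be given by Proposition \ref{prop:potential}. Define $W$ on $\Gamma_0$ by $W(a_0) = w(a_0)$ and
$$ W(x) = w(x) + \int_{\Gamma(a_0,x)} \eta(\tau) \quad \text{for } x \neq a_0. $$
Then $\partial_\tau W = \|\tau\|_1 + \eta(\tau) = \|\tau\|_2$ a.e. on $F$. For every arc $\Gamma(x,y) \subset \Gamma_0$, the two inequalities in \eqref{eq:jensen} give
$$ |W(y) - W(x)| \leq \|y-x\|_1 + \int_{\Gamma(x,y)} \eta(\tau) < \|y-x\|_1 + \eta(y-x) = \|y-x\|_2. $$
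By Proposition \ref{prop:nonexistence}, there is no solution for $\phi_2$.
\end{proof}

We close with a comment on norms of lower regularity.

\begin{remark}
The $C^2$ assumption served only to find the interval $J$ in Lemma \ref{lem:arc}. The conclusion of Theorem \ref{thm:main} therefore holds for any two norms such that, for some $c>0$, the difference $\phi_2 - c\phi_1$ is positive and strictly concave on some line segment.
\end{remark}

\end{document}
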